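# Adhesive rewriting is graph rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhesive categories and their variants were introduced to extend double-pushout rewriting beyond graphs. We prove that, on finite objects, adhesive rewriting is ordinary graph rewriting. Every small adhesive category has a faithful functor to unlabelled directed graphs that preserves pullbacks and pushouts along monomorphisms, and is full on objects with finitely many subobjects. If all objects are finite in this sense and binary products exist, every finite rewriting system is isomorphic to a finite rewriting system on finite graphs. A finitely generated adhesive category with finite limits is a category of finite graphs exactly when it has at most exponential growth. The representation theorems extend to the usual kinds of M,N-adhesive category, and to M-adhesive categories in the weak sense with matches in M. We also remove the side conditions on M and N from the topos embedding theorem of Castelnovo and Miculan.

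## 1. Introduction

### 1.1 Previous results

Lack and Sobociński introduced adhesive categories [LS05] and proved that toposes are adhesive [LS06]. Lack [La] proved conversely that every small adhesive category embeds fully in a Grothendieck topos, preserving pullbacks and pushouts along monomorphisms. Garner and Lack [GL] proved the analogues for regular monomorphisms.

Castelnovo and Miculan [CM] extended this to their version of the M,N-adhesive categories of Habel and Plump [HP]. They assume that all pullbacks exist, that M∩N contains all split monomorphisms, and that M is closed under certain unions. These hypotheses exclude some of their own examples, such as acyclic graphs with downward closed monomorphisms, and simple graphs with M the regular monomorphisms.

In these theorems the target is a category of sheaves that depends on the given category. They do not say whether the axioms describe any rewriting system that graphs do not. Translations to graph-like structures have been constructed for particular categories, such as Petri nets [MEE] and unary algebras [Bo]. Full embeddings in presheaf categories are known for regular categories (Barr [Ba]) and coherent prime-generated toposes (Makkai [Ma]). Those settings have stable images, which the adhesive axioms do not provide.

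### 1.2 The result for adhesive categories

Write **Graph** for the category of directed multigraphs. All categories to be represented are assumed essentially small.

**Main Theorem.** *Let 𝒞 be adhesive, and call an object finite if it has finitely many subobjects.*

1. *There is a faithful functor F: 𝒞 → **Graph** preserving pullbacks and pushouts along monomorphisms, such that 𝒞(X,Y) → **Graph**(FX,FY) is bijective whenever X is finite.*
2. *Suppose that 𝒞 has binary products and all its objects are finite. Then every double-pushout system in 𝒞 with finitely many rules and a start object is isomorphic, derivation by derivation, to such a system on finite graphs. No labels or application conditions are needed.*

Part 1 fails if the finiteness of X is dropped (Section 9). The Main Theorem is the case M = Mono, N = all arrows of Theorems 2–4 below.

### 1.3 General statements

Let M be a class of monomorphisms of 𝒞 and N a class of arrows. A *gluing square* is a pushout

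$$\begin{array}{ccc}A&\xrightarrow{\ n\ }&U\\ {\scriptstyle m}\downarrow&&\downarrow{\scriptstyle p}\\ B&\xrightarrow{\ q\ }&X\end{array}\qquad m\in M,\ n\in N.\tag{$*$}$$

Its *apex* is X, its *M-leg* is p, and its *N-leg* is q. It is *Van Kampen* if, in every commutative cube over it whose faces over m and n are pullbacks, the top face is a pushout exactly when the faces over p and q are pullbacks.

Following [CM], the pair (M,N) is a *preadhesive structure* if:

- both classes contain the isomorphisms and are closed under composition and decomposition (if g and gf are in the class, so is f);
- gf ∈ N and g ∈ M imply f ∈ N;
- both classes are stable under those pullbacks and pushouts that exist.

The category is *M,N-adhesive* if, moreover, pullbacks along M exist, and the pushouts (∗) exist and are Van Kampen.

We work with the following conditions. Call (𝒞,M,N) a **gluing category** if:

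- **(G1)** M and N contain the isomorphisms and are closed under composition, and N is closed under decomposition. Pullbacks of arrows in either class along arbitrary arrows exist and stay in that class.
- **(G2)** The pushouts (∗) exist, have p ∈ M and q ∈ N, and are pullbacks. The pullback of (∗) along any arrow into X is again a gluing square.
- **(G3)** For each square (∗), the *diagonal square* below is a pushout.

$$\begin{array}{ccc}A&\xrightarrow{\ \delta_A\ }&A\times_UA\\ {\scriptstyle m}\downarrow&&\downarrow{\scriptstyle m\times m}\\ B&\xrightarrow{\ \delta_B\ }&B\times_XB\end{array}$$

The projections A×_U A → A are in N, so δ_A ∈ N by decomposition. The diagonal square is therefore itself a gluing square.

**Theorem 1 (toposes).** *Let (M,N) be a preadhesive structure such that pullbacks along M, pullbacks along N, and the pushouts (∗) exist. The following are equivalent:*

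1. *𝒞 is M,N-adhesive.*
2. *𝒞 is a gluing category.*
3. *𝒞 has a fully faithful functor to a Grothendieck topos preserving all existing limits and all gluing squares.*

To define finiteness, fix a class 𝒦 of monomorphisms of one of two kinds.

- **(a)** 𝒦 = Mono, where N ⊆ Mono or Mono ⊆ N.
- **(b)** 𝒦 = M, where either N ⊆ M, or M ⊆ N and M has *effective unions*. The latter means that V +_{V∩A} A → B is in M for all M-subobjects V and A of B.

An object is **finite** if it has finitely many 𝒦-subobjects. Case (a) covers arbitrary matches and every class of monic matches. Case (b) uses the standard notion of finiteness for M-adhesive categories [GBEG].

**Theorem 2 (graphs).** *Every gluing category with such a class 𝒦 has a faithful functor F: 𝒞 → **Graph** that preserves all existing pullbacks and all gluing squares, and for which 𝒞(X,Y) → **Graph**(FX,FY) is bijective whenever X is finite.*

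These graphs may be infinite. For a set S of objects, let ⟨S⟩ be the smallest full replete subcategory that contains all 𝒦-subobjects of members of S, and contains the apex of a gluing square whenever it contains the other three corners. By (G2) and induction, ⟨S⟩ is closed under 𝒦-subobjects.

**Theorem 3 (finite graphs).** *Let S be a finite set of finite objects of a gluing category. Assume one of the following:*

- *(i) We are in case (a), 𝒞 has pullbacks and binary products, and all objects are finite.*
- *(ii) N ⊆ M = 𝒦, and hom-sets between finite objects are finite.*

*Then there is a fully faithful functor from ⟨S⟩ to finite graphs preserving all gluing squares and all pullback squares of 𝒞 that lie in ⟨S⟩.*

A *rule* is a span L ← K → R in M. A *step* with match g: L → G is a double-pushout diagram: it consists of an arrow K → D in N and gluing squares G = L +_K D and H = R +_K D.

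**Theorem 4 (rewriting).** *Assume M ⊆ N. Let F be the functor of Theorem 3, or that of Theorem 2 restricted to finite objects. Let ρ be a rule and g ∈ N a match, both in the domain of F. Then F induces a bijection from isomorphism classes of steps with rule ρ and match g to isomorphism classes of graph rewriting steps with rule Fρ and match Fg.*

When N consists of all arrows, fullness says that every graph match has the form Fg. The graph system then has no additional behaviour.

Much of the literature uses *M-adhesive* in the weaker sense of [EGH], where the Van Kampen property is required only for cubes whose vertical arrows are in M.

**Theorem 5 (weak M-adhesivity).** *Every M-adhesive category in the sense of [EGH] has a subcategory, containing all objects and all of M, that is a gluing category for N = M and has the same steps with matches in M. Hence Theorems 2, 3(ii) and 4 apply to such rewriting.*

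Finally, let 𝒞 be adhesive with finite limits. Say that X *generates* 𝒞 if no proper full replete subcategory containing X is closed under finite limits, subobjects and pushouts along monomorphisms. Let ℓ(Z) be the supremum of the number of terms in a strict chain of subobjects of Z.

**Theorem 6 (growth).** *If X generates 𝒞, the following are equivalent:*

1. *𝒞 is equivalent to a full subcategory of finite graphs closed under pullbacks and pushouts along monomorphisms.*
2. *There is a constant c such that ℓ(Xⁿ) ≤ cⁿ⁺¹ for all n ≥ 0.*

This is analogous to Deligne's growth criterion for tensor categories [De02].

**Method.** To each object we attach a generic set-valued model, in the way one forms a henselization in the Nisnevich topology. A compactness argument shows that a natural operation on models is induced by a morphism on a neighbourhood of the generic element. Induction on subobjects then makes it global. Representing a category on its own models follows Barr and Makkai, though we do not use their theorems.

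## 2. Proof of Theorem 1

**(1) ⇒ (2).** A Van Kampen square along a monomorphism is a pullback [LS05], so only (G3) needs proof.

Let a₁, a₂: A₂ → A be the kernel pair of n. Since δ_A ∈ N, we can form the gluing square E = B +_A A₂, with legs k: A₂ → E in M and d: B → E. Define eᵢ: E → B by

$$e_id=1,\qquad e_ik=ma_i .$$

Let Sᵢ be the square expressing the second equation. Pasting it to the square that defines E gives a square whose horizontal arrows are identities. By cancellation, Sᵢ is a pushout. As k ∈ M and aᵢ ∈ N, it is a gluing square, hence a pullback.

We have qe₁ = qe₂, as one checks on d and k. So there is a cube with bottom (∗), top S₁, and vertical arrows a₂, e₂, n, q. Its faces over m and n are S₂ and the kernel pair of n, which are pullbacks. By the Van Kampen property its face over q is a pullback. Thus E = B×_X B, with d = δ_B and k = m×m. This is (G3).

**(2) ⇒ (3).** This is the argument of Lack [La] and Voevodsky [Vo], and it applies to every gluing category.

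By (G2), the pairs {p,q} form a coverage, so its sheaves form a Grothendieck topos [Jo, C2.1]. A matching family for {p,q} in a presheaf Φ is a pair u ∈ ΦU, b ∈ ΦB agreeing on A, such that the two restrictions of b to B×_X B agree.

If Φ is a sheaf, the last condition is automatic. Indeed, the two restrictions agree along δ_B and along m×m, and these arrows form a cover. Hence the sheaves are exactly the presheaves taking gluing squares to pullbacks. So representables are sheaves, and the Yoneda embedding into sheaves preserves gluing squares and existing limits.

**(3) ⇒ (1).** Take a cube over (∗) with pullbacks over m and n. Its top span has one arrow in M and one in N, so it has a pushout that the embedding preserves. Fully faithful functors reflect pullbacks and pushouts. The Van Kampen property therefore descends from the topos, where it holds by [LS06]. ∎

In Sections 3–6, 𝒞 is a gluing category with a class 𝒦 as above. In all cases M ⊆ 𝒦, the class 𝒦 is closed under composition, and either N ⊆ 𝒦 or 𝒦 ⊆ N.

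Finite objects are closed under 𝒦-subobjects. They are also closed under gluing, because by (G2) a subobject of the apex of (∗) is determined by its pullbacks to U and B.

**Lemma 2.1.** *Suppose 𝒦 ⊆ N. Given (∗) and a 𝒦-subobject V of B, the pushout V′ = V +_{V∩A} U is a gluing square with M-leg U → V′, and V′ → X is in 𝒦.*

*Proof.* The arrow V∩A → V is in M, and V∩A → A → U is in N. This gives the first claim.

Put W = V +_{V∩A} A. Then V′ = W +_A U is a gluing square, so W → V′ is in N. By cancellation, V′ → X is the pushout of W → B along W → V′.

In case (b), W → B is in M, hence so is V′ → X. In case (a), apply the topos embedding. In a topos, W → B is monic and pushouts of monomorphisms are monic. The embedding is faithful, so it reflects monomorphisms. ∎

## 3. Models

A **model** is a functor P: 𝒞 → **Set** preserving existing finite limits and gluing squares. Morphisms of models are natural transformations. We write fx for P(f)(x). For a subobject V of X, we regard P(V) as a subset of P(X).

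For a model P and a square (∗), each element of P(X) outside P(U) has exactly one preimage in P(B).

**Lemma 3.1.** *A functor P preserving existing finite limits is a model if and only if P(p) and P(q) are jointly surjective for every gluing square.*

*Proof.* Necessity is clear. Conversely, P(A) is the preimage of P(U) in P(B), since (∗) is a pullback. Joint surjectivity for the diagonal square shows that P(q) is injective outside P(A). So P(q) maps P(B)∖P(A) bijectively onto P(X)∖P(U), and the image of (∗) is a pushout. ∎

For models Qᵢ (i ∈ I) and an ultrafilter 𝔘 on I, the *ultraproduct* is colim_{J∈𝔘} ∏_{i∈J} Qᵢ. It preserves finite limits and finite jointly surjective families, so it is a model.

The next lemma is Deligne's argument for the existence of points [De72]. We include it because 𝒞 need not have all pullbacks. We use that a filtered colimit can be reindexed by a directed poset [AR, Theorem 1.5].

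**Lemma 3.2.** *If f ≠ g: X → Y, then P(f) ≠ P(g) for some model P.*

*Proof.* Call a functor *flat* if it is a filtered colimit of functors 𝒞(Z,−). Flat functors preserve existing finite limits and are closed under filtered colimits.

Let P be flat, and let x ∈ P(X) satisfy fx ≠ gx. Take a gluing square with legs U → W ← B and an element w ∈ P(W). Write P = colim 𝒞(Zᵢ,−) over a directed poset, with x and w represented by compatible arrows xᵢ: Zᵢ → X and Zᵢ → W. Then P maps to the two flat functors

$$\operatorname{colim}\mathcal C(Z_i\times_WU,-),\qquad \operatorname{colim}\mathcal C(Z_i\times_WB,-).$$

In the first, w lifts to U. In the second, it lifts to B.

Suppose fx and gx became equal in both. Then for large i the arrows fxᵢ and gxᵢ would agree on both legs of a gluing square with apex Zᵢ. They would be equal, contradicting fx ≠ gx. So one of the two functors retains the inequality.

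Well-order the pairs (square, w) for P and treat them successively, taking colimits at limit stages. Repeat this whole process ω times, starting from P = 𝒞(X,−) and x = 1. Each colimit retains the inequality, and the result is a model by Lemma 3.1. ∎

## 4. The generic model of an object

A sieve on X is **closed** if it contains z: Z → X whenever it contains zp and zq for the legs p, q of some gluing square with apex Z. Let ∂X be the smallest closed sieve containing all proper 𝒦-subobjects of X.

A **neighbourhood** of X is an arrow B → X that can be written as a composite

$$B=B_k\to B_{k-1}\to\cdots\to B_0=X\qquad(k\ge0),$$

where each B_{i+1} → Bᵢ is the N-leg of a gluing square whose M-leg Uᵢ → Bᵢ, composed with Bᵢ → X, lies in ∂X. Neighbourhoods belong to N. Let 𝒩_X be the full subcategory of 𝒞/X that they form.

Descending induction along the tower gives the following.

**Lemma 4.1.** *A closed sieve containing ∂X and a neighbourhood of X contains 1_X.* ∎

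**Lemma 4.2.** *The category 𝒩_X is cofiltered.*

*Proof.* It contains 1_X. Given neighbourhoods B and B′, pull back the tower of B along B′ → X and place it on top of the tower of B′. Since ∂X is a sieve, this exhibits B×_X B′ as a neighbourhood.

Now let f, g: B′ → B be arrows over X. Suppose their composites to Bᵢ agree, as they do for i = 0. Their composites to B_{i+1} then define an arrow

$$B'\to B_{i+1}\times_{B_i}B_{i+1}.$$

Pull back the diagonal square along it. The resulting M-leg, composed to X, factors through Uᵢ → X and so lies in ∂X. Hence the resulting N-leg B″ → B′ makes B″ a neighbourhood, and on B″ the composites to B_{i+1} agree. After k such refinements, f and g are equalized. ∎

The key property of neighbourhoods is the following dichotomy.

**Lemma 4.3.** *Let B → X be a neighbourhood and V a 𝒦-subobject of B. Either V → X lies in ∂X, or some neighbourhood of X maps to V over X.*

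*Proof.* Use induction on the length k of the tower. If k = 0, then V is either proper or all of X.

Let k > 0. If N ⊆ 𝒦, then V is a 𝒦-subobject of B_{k−1}, and the induction hypothesis applies directly.

Otherwise 𝒦 ⊆ N. Lemma 2.1 gives a 𝒦-subobject V′ of B_{k−1} that is the apex of a gluing square with M-leg U_{k−1} → V′ and N-leg V → V′. If V′ → X lies in ∂X, so does V → X. If not, induction gives a neighbourhood B′ and an arrow B′ → V′ over X.

Pull back the gluing square along B′ → V′. The new M-leg, composed to X, factors through U_{k−1} → X. So the domain of the new N-leg is a neighbourhood, and it maps to V over X. ∎

Define

$$P_X=\operatorname*{colim}_{B\in\mathcal N_X^{\rm op}}\mathcal C(B,-).$$

Write [f] ∈ P_X(Y) for the class of f: B → Y, and put ξ_X = [1_X].

For a model Q, call x ∈ Q(X) **interior** if it lies in Q(V) for no proper 𝒦-subobject V of X.

**Proposition 4.4.**

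1. *P_X is a model.*
2. *Let Q be a model and x ∈ Q(X) interior. Then x is not in the image of any arrow of ∂X, and it has a unique lift x_B to each neighbourhood B. There is a unique θ: P_X → Q with θξ_X = x, and it is given by θ[f] = f x_B.*

*Proof.* (1) By Lemma 4.2, P_X preserves finite limits. Take f: B → Y, with B a neighbourhood, and a gluing square with apex Y. Pull the square back along f, obtaining an M-leg V → B and an N-leg B′ → B.

If V → X lies in ∂X, then B′ is a neighbourhood and [f] lifts along the N-leg. Otherwise Lemma 4.3 gives a neighbourhood mapping to V over X, and [f] lifts along the M-leg. Now apply Lemma 3.1.

(2) The arrows z into X with x outside the image of Q(z) form a closed sieve. It contains the proper 𝒦-subobjects, so it contains ∂X. Along a tower, a lift of x to Bᵢ therefore lies outside Q(Uᵢ), and lifts uniquely to B_{i+1}.

By uniqueness the lifts x_B are compatible with all arrows of 𝒩_X, so they define θ. Any transformation taking ξ_X to x takes [1_B] to a lift of x, and hence equals θ. ∎

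## 5. Proof of Theorem 2

### 5.1 Natural operations come from morphisms

For each X, reindex the colimit defining P_X by a directed poset I_X. This gives neighbourhoods bᵢ: Bᵢ → X for i ∈ I_X, with compatible transition arrows r_{ij}: Bᵢ → B_j for i ≥ j. Fix an ultrafilter 𝔘_X on I_X containing every set {i : i ≥ j}.

By Lemma 3.2, choose a set 𝒫₀ of models that separates parallel arrows and contains every P_X. Let 𝒫 be the full category of models consisting of 𝒫₀ and all ultraproducts of members of 𝒫₀ over the pairs (I_X, 𝔘_X). It is small.

Define E: 𝒞 → **Set**^𝒫 by (EX)(P) = P(X). This functor is faithful, and preserves existing finite limits and gluing squares.

**Proposition 5.1.** *If X is finite, every natural transformation α: EX → EY equals Ef for a unique f: X → Y.*

*Proof.* Uniqueness is faithfulness. For existence, use induction on the number of 𝒦-subobjects of X.

Let ℛ be the sieve of arrows z: Z → X such that α∘Ez is induced by an arrow Z → Y. It is closed. Indeed, suppose zp, zq ∈ ℛ. By faithfulness, the two inducing arrows agree on the remaining corner of the gluing square, so they give h: Z → Y. Joint surjectivity in each model yields Eh = α∘Ez.

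A proper 𝒦-subobject u: U → X has fewer 𝒦-subobjects than X. By induction, α∘Eu = Es_U for some s_U: U → Y. So ℛ contains ∂X. By Lemma 4.1 it suffices to find a neighbourhood in ℛ.

Write α(ξ_X) = [t] with t: B_j → Y.

*Claim. For each proper 𝒦-subobject U there is i ≥ j such that the two arrows Bᵢ×_X U → Y induced by t r_{ij} and by s_U agree.*

Suppose not. For each i ≥ j choose Qᵢ ∈ 𝒫₀, zᵢ ∈ Qᵢ(Bᵢ) and vᵢ ∈ Qᵢ(U) with

$$b_iz_i=uv_i,\qquad t\,r_{ij}z_i\ne s_Uv_i .$$

Choose the remaining Qᵢ ∈ 𝒫₀ arbitrarily, and let Q ∈ 𝒫 be the ultraproduct over 𝔘_X. Let v ∈ Q(U) be the class of (vᵢ). For h ∈ I_X, let w_h ∈ Q(B_h) be the class of (r_{ih}zᵢ)_{i≥h,j}.

The elements w_h are compatible, so they define θ: P_X → Q. By construction, θξ_X = uv and θ[t] ≠ s_U v. But naturality of α gives

$$\theta[t]=\theta\alpha(\xi_X)=\alpha(\theta\xi_X)=\alpha(uv)=s_Uv.$$

This contradiction proves the claim.

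Agreement persists when i increases, and there are only finitely many U. So one neighbourhood b: B → X works for all U at once. Rename t so that t: B → Y represents α(ξ_X). We show that α∘Eb = Et.

Let Q ∈ 𝒫, z ∈ Q(B) and x = bz.

- If x ∈ Q(U) for some proper U, then (z,x) ∈ Q(B×_X U). Hence tz = s_U x = α(x).
- Otherwise x is interior, and z is its unique lift. With θ as in Proposition 4.4, we get α(x) = θα(ξ_X) = θ[t] = tz.

Thus b ∈ ℛ. ∎

### 5.2 From diagrams of sets to graphs

For a quiver T, let **Set**^T be the category of families of sets X(a), indexed by the vertices of T, with functions X(f) indexed by its arrows.

We use the classical fact that there are *rigid* undirected graphs, meaning graphs whose only endomorphism is the identity, of arbitrarily large finite and arbitrarily large infinite cardinality [HeP, PT]. The following encoding is in the style of [PT].

**Lemma 5.2.** *There is a fully faithful functor Γ: **Set**^T → **Graph** preserving pullbacks and pushouts. If T is finite, Γ can be chosen to take families of finite sets to finite graphs.*

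*Proof.* Replace each arrow f: a → b by a ← f′ → f″ → b, where f′ and f″ are new vertices. Extend X by putting X(a) at f′ and f″, with the maps 1, 1 and X(f). This is a full embedding preserving limits and colimits. So we may assume that T has no directed cycles and no parallel arrows.

Take a sufficiently large rigid graph R, finite if T is finite, and direct each of its edges both ways. By rigidity it has no loops, no isolated vertices, and at most one vertex adjacent to all the others. For the vertices a of T, choose distinct vertices r_a of R, none adjacent to all the others.

The graph ΓX consists of R, a new vertex for each element of each X(a), and the following edges for x ∈ X(a):

- an edge x → X(f)x for each arrow f with source a;
- an edge x → r for each vertex r ≠ r_a of R.

The vertex and edge sets of ΓX are coproducts of constant functors and evaluation functors. So Γ preserves pullbacks and pushouts. It is clearly faithful.

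Let h: ΓX → ΓY be a homomorphism. The vertices on directed cycles are exactly those of R. So h maps R to R, and is the identity there.

For x ∈ X(a), the vertex h(x) has an edge to every r ≠ r_a. If h(x) were in R, it would equal r_a because R has no loops, contrary to the choice of r_a. So h(x) ∈ Y(b) for some b. Since h(x) has no edge to r_b, we have b = a.

Preservation of the edges x → X(f)x now says that these maps X(a) → Y(a) are natural. As ΓY has no parallel edges, they determine h. ∎

The category **Set**^𝒫 is a full subcategory of **Set**^T for the underlying quiver T of 𝒫, and is closed under limits and colimits. By Proposition 5.1, F = ΓE proves Theorem 2. ∎

## 6. Proof of Theorem 3

Call X a **cell** if some model has an interior element at X. In that case ξ_X is interior, since it maps to an interior element and natural transformations preserve membership in subobjects.

If X is finite and x ∈ Q(X), then x is interior in any minimal 𝒦-subobject containing it. Such a subobject is therefore a cell.

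**Lemma 6.1.** *Assume (i).*

1. *If x ∈ Q(W) is interior, the corresponding θ: P_W → Q is injective at every object.*
2. *If X is a cell, P_X(Y) has at most as many elements as X×Y has subobjects.*

*Proof.* (1) Let f, g: B → Y be defined on a neighbourhood B of W, with θ[f] = θ[g]. Their equalizer V exists, since 𝒞 has pullbacks and binary products, and Q(V) contains x_B. So V → W is not in ∂W, by Proposition 4.4. By Lemma 4.3 some neighbourhood maps to V over W. Hence [f] = [g].

(2) For each y ∈ P_X(Y), choose a subobject of X×Y in which (ξ_X, y) is interior. We show that this assignment is injective. Suppose y and y′ give the same W. Then there are φ, φ′: P_W → P_X with

$$\varphi\xi_W=(\xi_X,y),\qquad \varphi'\xi_W=(\xi_X,y').$$

Let a ∈ P_W(X) be the first component of ξ_W. It is interior, since φa = ξ_X is. So there is ψ: P_X → P_W with ψξ_X = a.

The uniqueness in Proposition 4.4 gives φψ = 1 = φ′ψ. By (1), φ is injective, so ψ is invertible. Thus φ = φ′ and y = y′. ∎

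Under (ii), a neighbourhood of a cell X is an M-subobject containing an interior element, so it is invertible. Hence P_X = 𝒞(X,−). In both cases, therefore, **P_X takes finite values on ⟨S⟩ for every finite cell X**.

Enlarge S so that it is closed under 𝒦-subobjects up to isomorphism. It remains finite.

**Step 1: generators and relations.** Fix X ∈ S, and let X₁,…,X_r be those of its 𝒦-subobjects that are cells. Put Pᵢ = P_{Xᵢ}, and let ξᵢ ∈ Pᵢ(X) be the image of ξ_{Xᵢ}. For any model Q, every element of Q(X) has the form θξᵢ for some i and some θ: Pᵢ → Q.

A *relation* is a pair θ: Pᵢ → Q, θ′: P_j → Q, with Q ∈ 𝒫, such that θξᵢ = θ′ξ_j. A tuple of elements yᵢ ∈ Pᵢ(Y) *satisfies* it if θyᵢ = θ′y_j.

If a tuple satisfies all relations, then θξᵢ ↦ θyᵢ is a well-defined natural transformation EX → EY. By Proposition 5.1, there is then a unique f: X → Y with fξᵢ = yᵢ for all i.

**Step 2: finitely many relations suffice.** We find a finite set Σ_X of relations that implies all the others, for tuples in any Y ∈ ⟨S⟩.

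Under (ii), a tuple is a family of arrows yᵢ: Xᵢ → Y. Let Σ_X express compatibility with the inclusions X_k ⊆ Xᵢ. An arbitrary relation amounts to an element x ∈ Q(Xᵢ)∩Q(X_j). The least M-subobject containing x is a cell X_k contained in both Xᵢ and X_j. Hence Σ_X implies yᵢx = y_k x = y_j x.

Under (i), define a *pattern* to consist of indices i and j, objects Z, Z′ ∈ S, elements z ∈ Pᵢ(Z) and z′ ∈ P_j(Z′), and a subobject W of Z×Z′. There are finitely many patterns. A pattern *violates* a relation (θ,θ′) with the same indices if (θz, θ′z′) ∉ Q(W). For each pattern that violates some relation, put one such relation in Σ_X.

Now take a tuple in Y ∈ ⟨S⟩, and indices i and j. By joint surjectivity and induction on the construction of Y, we can write

$$y_i=fz,\qquad y_j=f'z',$$

with f: Z → Y, f′: Z′ → Y and Z, Z′ ∈ S. Put W = Z×_Y Z′. Among the relations with indices i and j, the tuple fails exactly those that this pattern violates. So if it fails any relation, it fails one in Σ_X.

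**Step 3: making the targets finite.** We replace each relation in Σ_X by an equivalent one whose target is P_W for a finite cell W. Under (ii) this already holds.

Under (i), let (θ,θ′) ∈ Σ_X have target Q. Consider the elements θz and θ′z′, for all Z ∈ S, z ∈ Pᵢ(Z) and z′ ∈ P_j(Z). They form a finite nonempty family, and hence a single element of Q at a finite product of objects.

That element is interior in some subobject W of the product. By Lemma 6.1(1) we obtain an injective φ: P_W → Q whose image contains the whole family.

On ⟨S⟩, every element of Pᵢ or P_j is the image of an element at an object of S. So the restrictions of θ and θ′ to ⟨S⟩ factor as φϑ and φϑ′, where ϑ and ϑ′ are natural transformations into P_W defined on ⟨S⟩. Since φ is injective, θy = θ′y′ holds exactly when ϑy = ϑ′y′.

**Step 4: a finite quiver.** Let the vertices of T be the functors Pᵢ and P_W that occur above, for all X ∈ S, restricted to ⟨S⟩. Its arrows are:

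- the transformations occurring in the relations of all the sets Σ_X, as modified in Step 3;
- for each vertex P, each X ∈ S and each x ∈ P(X), one transformation Pᵢ → P taking some ξᵢ to x.

This quiver is finite. Evaluation gives a functor H: ⟨S⟩ → **Set**^T with finite values, which preserves the required squares.

Let X ∈ S, Y ∈ ⟨S⟩ and β: HX → HY. By the arrows of the first kind, the tuple (βξᵢ) satisfies Σ_X. So there is a unique f: X → Y with fξᵢ = βξᵢ for all i. By the arrows of the second kind, the ξᵢ generate HX. Hence β = Hf.

Thus 𝒞(X,Y) → Hom(HX,HY) is bijective for X ∈ S. As functors of X, both sides take gluing squares to pullbacks. So the map is bijective for all X ∈ ⟨S⟩. Composing H with the functor of Lemma 5.2 proves Theorem 3. ∎

## 7. Rewriting

### Proof of Theorem 4

The domain of F is closed under M-subobjects and gluing, so it contains every step with the given rule and match. The functor preserves monomorphisms, since it preserves their trivial kernel pairs, and it takes steps to steps. By full faithfulness, steps with isomorphic images are isomorphic. It remains to show that every graph step comes from 𝒞.

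Let l: K → L be the left arrow of the rule. Suppose FK → D′ → FG is a pushout complement of Fl and Fg. Then D′ is a subgraph of FG, and the vertices and edges of FG outside D′ are exactly the images of those in FL∖FK.

Since M ⊆ N, we have gl ∈ N. Form the gluing square G′ = L +_K G, with legs j: G → G′ in M and g′: L → G′. The maps Fj on D′ and Fg′ on FL agree on FK, so they define a map FG → FG′. By fullness it equals Fh for some h: G → G′.

Let D be the pullback of j along h. It is an M-subobject of G. The elements of FL∖FK are sent by Fg′ outside the image of Fj, so FD = D′.

We have hgl = g′l = jgl, so gl factors through an arrow k: K → D. This arrow is the pullback of gl along the monomorphism D → G, and hence lies in N.

The comparison L +_K D → G becomes invertible under F, so it is invertible. Finally, form the gluing square R +_K D. Since F preserves it, the resulting step has the given graph step as its image, up to isomorphism. ∎

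For part 2 of the Main Theorem, apply Theorems 3(i) and 4, with S consisting of the start object and the objects occurring in the rules.

If we also add the products L×L to S, then monic matches correspond exactly to injective graph matches. This is because the kernel pair of every match then lies in ⟨S⟩.

### Proof of Theorem 5

In an M-adhesive category in the sense of [EGH], M contains the isomorphisms and is closed under composition. Pullbacks and pushouts along M exist, and M is stable under both. The weak Van Kampen property implies that pushouts along M are pullbacks, and remain pushouts when pulled back along an arrow of M.

Call a pushout of two M-arrows an *M-square*. Call f: Z → Y *good* if every M-square whose apex is an M-subobject of Y pulls back along f to a pushout. That pullback is then an M-square whose apex is an M-subobject of Z. So the good arrows form a subcategory 𝒞′, and it contains M.

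If m ∈ M and mf is good, then f is good. Indeed, an M-subobject of the domain of m is also one of its codomain, and its pullbacks along f and along mf coincide. It follows that pullbacks along M of good arrows lie in 𝒞′ and are pullbacks there.

Next we show that an M-square Z = Z₁ +_{Z₀} Z₂ is a pushout in 𝒞′. Let f: Z → Y be good on Z₁ and Z₂, hence on Z₀. Let W = W₁ +_{W₀} W₂ be an M-square whose apex is an M-subobject of Y. Writing colimits over the two spans, we have

$$f^{-1}W=\operatorname*{colim}_i\,(Z_i\cap f^{-1}W)=\operatorname*{colim}_i\operatorname*{colim}_j\,(Z_i\cap f^{-1}W_j)=\operatorname*{colim}_j f^{-1}W_j .$$

The first equality is stability along M, and the second is goodness on each Zᵢ. The third interchanges the colimits and uses stability along M again. So f is good.

Now take N = M in 𝒞′. The class M is closed under decomposition, because f is a pullback of gf whenever g is monic. This completes (G1). Stability in (G2) holds by the definition of good arrows. Condition (G3) is trivial, because n and q are monic.

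The gluing squares of 𝒞′ are exactly the M-squares of 𝒞. In a step of 𝒞 whose match is in M, the arrow K → D is a pullback of the match, so both squares are M-squares. Hence the steps coincide. ∎

## 8. Proof of Theorem 6

Take M = 𝒦 = Mono, and let N consist of all arrows. In an adhesive category, unions of subobjects are pushouts over intersections, and subobject lattices are distributive [LS05]. In particular, models preserve unions.

**(1) ⇒ (2).** Let F be the embedding. For n ≥ 1, the graph F(Xⁿ) is the n-fold fibre power of FX over F1, so it is a subgraph of (FX)ⁿ. Strict chains of subobjects go to strict chains of subgraphs. This gives an exponential bound.

**(2) ⇒ (1).** The category ⟨{Xⁿ : n ≥ 0}⟩ is closed under subobjects and gluing. By (G2), each functor Z×− preserves gluing squares, so induction in each variable shows that this category is closed under products. Pullbacks are subobjects of products. It is therefore all of 𝒞.

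A distributive lattice of finite length is finite. So every Xⁿ is finite, and hence every object is.

For a partition π of {1,…,n} into k blocks, let Δ_π ≅ Xᵏ be the corresponding diagonal subobject of Xⁿ. There are at least kⁿ⁻ᵏ such partitions.

Suppose a model P has |P(X)| ≥ k ≥ 1. Then for each such π there is a tuple in P(X)ⁿ whose equality pattern is exactly π. It lies in P(Δ_π), and in no other diagonal with k blocks. Successive unions of these diagonals therefore form a strict chain, and

$$k^{\,n-k}\le \ell(X^n)\le c^{\,n+1}\qquad(n\ge k).$$

Letting n grow gives k ≤ c.

Fix an integer d ≥ max(c,1), and let n ≥ d. In any model, a tuple in P(X)ⁿ has at most d distinct entries. So the union of the Δ_π with d blocks has the same elements as Xⁿ in every model. By Proposition 5.1, its inclusion in Xⁿ is invertible.

Hence Xⁿ ∈ ⟨{1, X, …, Xᵈ}⟩ for every n, and this category is all of 𝒞. Theorem 3(i) completes the proof. ∎

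For example, the adhesive category of orbit-finite nominal sets has no such embedding in finite graphs, because the number of orbits of n-tuples of names is the n-th Bell number. Each finite rewriting system in it is nevertheless a system on finite graphs, by the Main Theorem.

## 9. The role of the hypotheses

**Finiteness cannot be dropped from Theorem 2.** Let W be a subpresheaf of a presheaf Y. A section of the codiagonal Y +_W Y → Y chooses one of the two copies on each connected component of the elements outside W. The number of sections is thus 2^κ for some cardinal κ, and is never countably infinite.

Let ℬ be the category of locally constant sheaves with finite stalks on the Cantor set. It is closed under finite limits and colimits in a topos, so it is adhesive. In ℬ, the sections of 1 +₀ 1 → 1 correspond to clopen sets, of which there are countably infinitely many. Hence no fully faithful functor from ℬ to any presheaf category preserves pushouts along monomorphisms.

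**Effective unions cannot be dropped from case (b).** Consider graphs with a finite vertex set V and an object E_{st} ∈ ℬ of edges for each pair s, t ∈ V. Pullbacks and pushouts are computed separately on V and on the total edge object, so this category is adhesive. Let M consist of the inclusions of induced subgraphs, and N of all arrows. The category is then M,N-adhesive, and every object has finitely many M-subobjects.

Let X have two vertices s and t, with E_{st} = 1 and no other edges. Glue two copies of X along t, and then identify the two copies of s. This gives an object X₂ with E_{st} = 1+1.

A functor F to presheaves that preserves gluing squares sends X₂ to FX +_W FX, where W is the union of the images of the two vertices. But X₂ → X has countably infinitely many sections. So F cannot be fully faithful.

**Products cannot simply be dropped from Theorem 3(i).** Free ℤ-sets with finitely many orbits form an adhesive category whose objects are all finite. The object ℤ has infinitely many endomorphisms, so it cannot be represented by a finite graph.

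**Scope.** Theorem 1 assumes pullbacks along N. This is weaker than the assumption of all pullbacks in the embedding theorem of [CM], but it is not part of the definition of M,N-adhesivity. Theorems 2–4 require a class 𝒦 of kind (a) or (b). Theorem 5 concerns only matches in M, which correspond to a specified class of injective graph matches.
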